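# A Sharp Snapshot Threshold for $R$-Dimensional Direction Finding With More Sources Than Sensors and the Gain From Non-Circularity

Claude

*Autonomous unpublished manuscript*

***Abstract*—Non-circular (NC) processing, sparse arrays, and higher-order statistics all increase the number of sources that $M$ sensors can resolve when the signal statistics are known exactly. In this paper, we determine how many snapshots this takes. For $d=M^{\gamma+o(1)}$ independent sources that must be located to within one of $G$ cells, the threshold is $N^\star=2\Lambda_k^{-1}((d+\sigma^2)/M)^k\log(G/d)$. Here, $\sigma^2$ is the noise power, $k$ is the lowest order above $\gamma$ at which the symbols have a non-zero cumulant, and $\Lambda_k$ is the normalized energy of that cumulant. With $(1+\varepsilon)N^\star$ snapshots, a cumulant beamformer on a random array locates almost all sources in polynomial time. As a main result, we prove that with $(1-\varepsilon)N^\star$ snapshots, every estimator misses a positive fraction of the sources for every array manifold with $M$ outputs. This includes superdirective arrays, discrete constellations, and any polynomially large signal-to-noise ratio (SNR). Consequently, the number of resolvable sources grows with the sample size along a staircase, and strict non-circularity saves exactly a factor of $2^{k-1}$ in snapshots.**

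## I. Introduction

The number of sources that an array can resolve is a basic figure of merit in radar, sonar, and wireless communications. Subspace methods such as ESPRIT [1] resolve fewer sources than there are sensors. Steinwandt, Roemer, Haardt, and Del Galdo [2] developed $R$-dimensional ($R$-D) ESPRIT-type algorithms that double this number for strictly non-circular sources. For independent sources, much larger counts are known. Nested arrays resolve on the order of $M^2$ sources from the covariance matrix [3], and cumulants of order $2q$ raise this to $M^{2q}$ [4]–[6]. NC sources enlarge the underlying virtual arrays further [7], [8]. However, these counts presuppose exact statistics. They do not show how many sources can be located from $N$ snapshots, which array is best, or how much of the NC gain remains.

Several finite-sample results are available. The analyses in [2] and [9] are asymptotic for a fixed array, and the non-asymptotic guarantees for coarray ESPRIT in [10] concern a bounded number of sources. Covariance-based detection of up to about $M^2$ active users with random signatures is studied in [11]. The closest work is that of Ramesh, Murthy, and Tyagi [12]. They show that on the order of $(d/M)^2$ samples, times a logarithm, are necessary and sufficient for support recovery. Their result holds up to constants, uses a new random measurement matrix for each sample, and has a converse for Gaussian signals and Gaussian matrices. For overcomplete independent component analysis, sufficient sample sizes are given in [13], and lower bounds in a fixed dimension in [14], [15]. To our knowledge, no sharp threshold has been reported for direction finding with more sources than sensors, nor a converse that holds for all arrays.

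In this paper, we first show that a simple method succeeds above the threshold $N^\star$. It applies a conventional beamformer to a random array [16] and ranks the beams by a sample cumulant. For $k=2$, it resembles the estimator of [12]. The factor $2\log(G/d)$ is familiar from variable selection in Gaussian noise [17].

Our second and main contribution is the matching converse. Its idea is that cumulants of order below $\gamma$ have too few entries to describe $d$ directions, whereas everything else in a snapshot carries only $\frac12\Lambda_k(M/(d+\sigma^2))^k$ nats per source to leading order. Making this precise requires entropic central limit theorems in a growing dimension, for arbitrary steering vectors and discrete symbols. Such expansions were developed in a fixed dimension by Bobkov, Chistyakov, and Götze [18], from whom we take the use of Laplace transforms and strict sub-Gaussianity. We combine these ideas with the Brascamp–Lieb inequality [19] and with the outlier removal of Dunagan and Vempala [20].

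Finally, we derive the number of resolvable sources as a function of $N$ and the exact NC gain.

Section II introduces the data model, and Section III presents the algorithm. The converse is derived in Section IV. Section V treats special cases, and Section VI concludes the paper.

*Notation:* The imaginary unit is $\mathrm j$, and $\|\cdot\|$ is the Euclidean or Frobenius norm. For a symmetric tensor $K$ of order $l$, we write $K[z]=\langle K,z^{\otimes l}\rangle$, extended polynomially to complex $z$. The Kullback–Leibler divergence is $D(\cdot\|\cdot)$. Logarithms are natural, and $h=\log M$. All limits refer to $M\to\infty$. "With high probability" (w.h.p.) means with probability tending to one, and "polynomially small" means $O(M^{-c})$ for some $c>0$.

## II. Data Model

The spatial frequencies lie in the torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^R$, where $R$ is fixed. We equip $\mathbb T$ with the maximum distance and the normalized Lebesgue measure $|\cdot|$. The snapshots are

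$$x_n=\sum_{i=1}^d a(\mu_i)\,e^{\mathrm j\varphi_i}s_{i,n}+w_n\in\mathbb C^M,\qquad n=1,\dots,N. \tag{1}$$

We make the following assumptions.

**A1 (array).** The manifold $a:\mathbb T\to\mathbb C^M$ is any known measurable function with $\int_{\mathbb T}\|a(\mu)\|^2\,d\mu\le M$. This covers arbitrary sensor positions, directional sensors, mutual coupling, and fixed analog combining networks, provided that the noise at the $M$ outputs is white.

**A2 (sources and noise).** The parameters $\theta_i=(\mu_i,\varphi_i)$ are independent and uniform on $\mathbb T\times[0,2\pi)$. The symbols $s_{i,n}$ are i.i.d. copies of a fixed zero-mean random variable $s$ with $\mathbb E|s|^2=1$. The noise vectors $w_n$ are i.i.d. $\mathcal{CN}(0,\sigma^2I)$. These three families are independent.

**A3 (symbols).** The vector $\xi=\sqrt2\,[\operatorname{Re}s,\operatorname{Im}s]^{\mathsf T}$, with covariance matrix $C$, is strictly sub-Gaussian:

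$$\psi(u):=\mathbb E\,e^{u^{\mathsf T}\xi}\le e^{u^{\mathsf T}Cu/2},\qquad u\in\mathbb R^2. \tag{2}$$

This holds for Gaussian symbols and for equiprobable BPSK, PAM, QPSK, 8-PSK, and square QAM. The sources are strictly non-circular in the sense of [2] if $s$ is real.

An estimator outputs $d$ points of $\mathbb T$. A source is *located* if one of these points is within distance $\delta$ of its spatial frequency, and it is *missed* otherwise. A ball of radius $\delta$ has measure $1/G$, where $G=(\pi/\delta)^R$. Let

$$\rho=\frac{M}{d+\sigma^2}.$$

**A4 (asymptotic regime).** We have $d=M^{\gamma+o(1)}$ and $G=M^{\beta+o(1)}$ with $\gamma>0$ and $\beta>\max\{\gamma,1\}$. Both $\sigma^2$ and $1/\sigma^2$ are at most $M^{O(1)}$, and $\rho$ is polynomially small. The last condition is automatic for $\gamma>1$.

Let $K_l$ be the $l$-th cumulant tensor of $\xi$. Then $K_2=C$, $\operatorname{tr}C=2$, and expanding (2) at $\pm u$ shows that $K_3=0$. Define

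$$\Lambda_l=\frac{\|K_l\|^2}{l!},\qquad \mathcal K=\{l\ge2:K_l\neq0\}.$$

By Marcinkiewicz's theorem, $\mathcal K$ is infinite unless $\xi$ is Gaussian. Unless stated otherwise, we assume that $\gamma\notin\mathcal K$ and that $k=\min\{l\in\mathcal K:l>\gamma\}$ exists. The threshold is

$$N^\star=\frac{2\log(G/d)}{\Lambda_k\,\rho^{k}}. \tag{3}$$

## III. Proposed $R$-D Cumulant Beamformer

Let $L=\lceil h/\delta\rceil$. We draw the sensor positions $\ell_1,\dots,\ell_M$ uniformly without replacement from the half-wavelength lattice $\{0,\dots,L-1\}^R$, so that $[a(\mu)]_m=e^{\mathrm j\ell_m^{\mathsf T}\mu}$. Let $\mathcal G\subset\mathbb T$ be the uniform grid through $0$ with $\lceil2\pi hL\rceil$ points per dimension. It has $O(Gh^{2R})$ points. The algorithm is summarized in Table I.

**Table I. Summary of the $R$-D cumulant beamformer**

| Step | Operation |
|---|---|
| 1 | For each $\mu\in\mathcal G$, form the beam outputs $a^{\mathsf H}(\mu)x_n$ and regard them as points of $\mathbb R^2$. |
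| 2 | Compute the $k$-th cumulant tensor $\hat\kappa(\mu)$ of their empirical distribution. Set $T(\mu)=\lVert\hat\kappa(\mu)-\hat\kappa(0)\rVert$. |
| 3 | Repeat $d$ times: output the remaining grid point with the largest $T$, and delete all grid points within $\delta/2$ of it. |

The cost is $O(MNGh^{2R})$ operations. Only $k$, $d$, and $\delta$ enter the algorithm. In particular, it need not know whether the sources are non-circular.

**Theorem 1.** *Fix $\varepsilon>0$ and let $N=\lceil(1+\varepsilon)N^\star\rceil$. For the random array and the algorithm in Table I, the expected fraction of missed sources tends to zero.*

*Proof:* See Appendix A. ∎

## IV. Performance Limit for Arbitrary Arrays

We now show that no array and no estimator can lower the threshold (3). All estimates in this section and in Appendices B–D are uniform over the manifolds satisfying A1.

### A. Preprocessing

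A superdirective array can have a very large gain in some directions after whitening. The following lemma confines such directions to a small set.

**Lemma 1.** *There is a set $S\subset\mathbb T$ with $|S|=1-O(1/h)$ such that, with*

$$\Gamma=\sigma^2I+d\int_S aa^{\mathsf H}\,d\mu,\qquad b(\mu)=\Gamma^{-1/2}a(\mu)\,1_S(\mu),\qquad c(\mu)=\|b(\mu)\|^2,$$

*we have $c(\mu)\le\bar c:=h^2\rho$ for all $\mu$, and $\int_{\mathbb T}c\,d\mu\le\rho$.*

*Proof:* Let $S_0=\mathbb T$, let $\Gamma_n$ be the matrix associated with $S_n$, and set $S_{n+1}=\{\mu\in S_n:a^{\mathsf H}\Gamma_n^{-1}a\le\bar c\}$. By the concavity of $\log\det$,

$$\log\det\Gamma_n-\log\det\Gamma_{n+1}\ge\operatorname{tr}\{\Gamma_n^{-1}(\Gamma_n-\Gamma_{n+1})\}\ge d\bar c\,|S_n\setminus S_{n+1}|.$$

The left-hand sides sum to at most $M\log(1+d/\sigma^2)$. Hence, $S=\bigcap_nS_n$ satisfies

$$1-|S|\le h^{-2}(1+\sigma^2/d)\log(1+d/\sigma^2)=O(1/h).$$

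Since $\Gamma_n\to\Gamma$, the bound $c\le\bar c$ follows. The eigenvalues $\lambda_m$ of $\int_Saa^{\mathsf H}d\mu$ sum to at most $M$, so Jensen's inequality gives $\int c\,d\mu=\sum_m\lambda_m/(d\lambda_m+\sigma^2)\le\rho$. ∎

Fix $\lambda>1$ and let $S'=\{\mu\in S:c(\mu)\le\lambda\rho\}$. By Markov's inequality,

$$|S'|\ge1-1/\lambda-o(1). \tag{4}$$

We call the sources in $\mathcal H=\{i:\mu_i\in S'\}$ *hidden* and give the estimator the side information $\mathcal F=(\mathcal H,(\theta_i)_{i\notin\mathcal H})$. Given $\mathcal F$, the hidden parameters are i.i.d. and uniform on $S'\times[0,2\pi)$. We also reveal the symbols of the sources outside $S$ and subtract these sources from (1).

Next, we multiply by $\sqrt2\,\Gamma^{-1/2}$ and stack the real and imaginary parts. Given $\theta=(\theta_1,\dots,\theta_d)$, the resulting snapshots $y_n\in\mathbb R^{2M}$ are i.i.d. with the density $p_\theta$ of

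$$y=\sum_{i=1}^dB_i\xi_i+\tilde w,\qquad \tilde w\sim\mathcal N(0,V). \tag{5}$$

Here, $B_i\in\mathbb R^{2M\times2}$ represents multiplication by $e^{\mathrm j\varphi_i}b(\mu_i)$, so $B_i^{\mathsf T}B_i=c_iI$ with $c_i=c(\mu_i)$. The matrix $V$ represents $\sigma^2\Gamma^{-1}$. It satisfies $V\succeq2\tau I$ for some $\tau\in(0,1/2]$ with $1/\tau\le M^{O(1)}$. We write

$$\Sigma_\theta=V+\sum_iB_iCB_i^{\mathsf T},\qquad \Sigma_\mu=V+\sum_iB_iB_i^{\mathsf T}.$$

Averaging $\Sigma_\theta$ over the phases gives $\Sigma_\mu$, and $\mathbb E\Sigma_\mu=I$.

### B. Information in One Snapshot

The next theorem is the core of the converse. The statistic $W$ in it consists of the quantized cumulants of order below $\gamma$.

**Theorem 2.** *Let $k\ge2$ be any integer such that $k>\gamma$ and $\mathcal K$ has no element in $[\gamma,k)$. Then there exist*

- *an event $\mathcal E$ that is determined by $\theta$ and holds w.h.p.,*
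- *a function $W$ of $\theta$ with values in a fixed finite set $\mathcal W$, where $\log\#\mathcal W=o(d)$, and*
- *positive densities $q_{\mathcal F,w}$ on $\mathbb R^{2M}$, $w\in\mathcal W$,*

*such that*

$$\mathbb E\big[1_{\mathcal E}\,D(p_\theta\|q_{\mathcal F,W})\big]\le\tfrac12\Lambda_k(\lambda\rho)^k\,|S'|\,d+o(d\rho^k). \tag{6}$$

*Proof:* The hypothesis excludes $\gamma=2$. See Appendix C for $\gamma<2$ and Appendix D for $\gamma>2$. Both use Appendix B. ∎

### C. The Converse

**Theorem 3.** *Fix $\varepsilon\in(0,1)$ and let $N\le(1-\varepsilon)N^\star$. For every array satisfying A1 and every estimator, the expected fraction of missed sources is at least $\varepsilon^2/(8k)-o(1)$. For isotropic sensors at distinct points of the half-wavelength lattice, it is at least $\varepsilon-o(1)$.*

*Proof:* Let $Z$ be the number of hidden sources that are located, and let $\mathbb P$ be the true law of $(\theta,W,y_1,\dots,y_N)$. Define a second law $\mathbb P_0$ under which $\theta$ is distributed as before, $W$ is uniform on $\mathcal W$ and independent of $\theta$, and the $y_n$ are i.i.d. with density $q_{\mathcal F,W}$. The revealed symbols serve as independent randomization under both laws.

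Under $\mathbb P_0$, condition on $\mathcal F$ and on the estimator's output. The hidden sources are then located independently, each with probability at most $\pi_0=d/(G|S'|)$. Hence, $\mathbb E_0\,\pi_0^{-Z}\le2^d$. Define

$$X=Z\log\frac1{\pi_0}-\log\frac{d\mathbb P}{d\mathbb P_0}-d\log2.$$

Then $\mathbb E[1_{\mathcal E}X]\le\mathbb E\,e^X\le1$. The likelihood ratio equals $\#\mathcal W\prod_np_\theta(y_n)/q_{\mathcal F,W}(y_n)$, and $\log(1/\pi_0)=(1+o(1))\log(G/d)$. Thus, (6) yields

$$(1+o(1))\log(G/d)\;\mathbb E[1_{\mathcal E}Z]\le\tfrac12N\Lambda_k(\lambda\rho)^k|S'|d+o(Nd\rho^k)+O(d). \tag{7}$$

Since $\log(G/d)\asymp h$ and $N\rho^k=O(h)$, we obtain

$$\mathbb EZ\le(1-\varepsilon)\lambda^k|S'|d+o(d).$$

Choose $\lambda=1+\varepsilon/(2k)$. Then $(1-\varepsilon)\lambda^k\le e^{-\varepsilon/2}\le1-\varepsilon/3$, and (4) gives $|S'|\ge\varepsilon/(2.5k)-o(1)$. The expected number of hidden sources is $|S'|d$, which proves the first claim.

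For a lattice array, $\int aa^{\mathsf H}d\mu=I$ and $c\equiv\rho$. Hence, $S'=\mathbb T$ for every $\lambda>1$, and the second claim follows by letting $\lambda\downarrow1$. ∎

For Gaussian symbols and $\gamma>2$, Theorem 2 applies with $\Lambda_k=0$ to every integer $k>\gamma$. Given any $N\le M^{O(1)}$, we choose $k$ with $N\le\rho^{-k}$, and (7) gives $\mathbb EZ=o(d)$. As $\lambda$ is arbitrary, only a vanishing fraction of the sources can be located.

## V. Special Cases

### A. The Number of Resolvable Sources

We call the sources *resolvable* if some array and some estimator miss a vanishing expected fraction of them.

**Corollary 1.** *Let $\gamma>1$, $\gamma\notin\mathcal K$, $\sigma^2\le d$, and $N=M^{\nu+o(1)}$. The sources are resolvable if $\gamma<\gamma^\star$ and are not resolvable if $\gamma>\gamma^\star$, where*

$$\gamma^\star=\max_{l\in\mathcal K}\ \min\{l,\;1+\nu/l\}.$$

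*Proof:* We have $N^\star=M^{k(\gamma-1)+o(1)}$. If $\gamma<\gamma^\star$, some $l\in\mathcal K$ satisfies $l>\gamma$ and $l(\gamma-1)<\nu$. Since $k\le l$, Theorem 1 applies after surplus snapshots are discarded. If $\gamma>\gamma^\star$, then $k(\gamma-1)>\nu$ and Theorem 3 applies. If $k$ does not exist, we use the remark after Theorem 3. ∎

Table II shows the resulting staircase for BPSK and QPSK. Between $N=M^2$ and $N=M^4$, additional snapshots do not change the exponent of $d$. Moreover, no array can realize the $M^4$ degrees of freedom of a fourth-order virtual array with fewer than $M^{12-o(1)}$ snapshots.

**Table II. Resolvable BPSK or QPSK sources, up to factors $M^{o(1)}$**

| $N$ | up to $M^2$ | $M^2$ to $M^4$ | $M^4$ to $M^{12}$ | $M^{12}$ to $M^{18}$ | $M^{18}$ to $M^{30}$ |
|---|---|---|---|---|---|
| $d$ | $MN^{1/2}$ | $M^2$ | $MN^{1/4}$ | $M^4$ | $MN^{1/6}$ |

### B. The Gain From Non-Circularity

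**Corollary 2.** *For $\gamma<2$, the threshold depends on the symbols only through $\Lambda_2=1+|\mathbb Es^2|^2$. For any $\gamma\notin\mathcal K$ for which $k$ exists, let $s'$ and $s''$ be i.i.d. real symbols satisfying A3. Then the threshold for the strictly non-circular symbols $s'$ is $2^{k-1}$ times smaller than for the quadrature symbols $(s'+\mathrm js'')/\sqrt2$.*

*Proof:* The eigenvalues of $C$ are $1\pm|\mathbb Es^2|$, which gives $\Lambda_2$. Let $\kappa_k$ be the $k$-th cumulant of $s'$. In the strictly non-circular case, $\xi=[\sqrt2s',0]^{\mathsf T}$ and $\|K_k\|^2=2^k\kappa_k^2$. In the quadrature case, $\xi=[s',s'']^{\mathsf T}$ and $\|K_k\|^2=2\kappa_k^2$. ∎

For example, $\Lambda_4$ equals $8/3$ for BPSK and $1/3$ for QPSK. Solving (3) for $d$ with $\sigma^2=o(d)$ shows that, on the rising parts of the staircase, strict non-circularity increases the number of resolvable sources by the factor $2^{1-1/k}$. This is $\sqrt2$ in the second-order regime. The factor of two from [2] is approached only as $k\to\infty$.

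## VI. Conclusion

We have determined, with its exact constant, the number of snapshots that the best $M$-sensor array needs to locate almost all of $d$ independent sources. A random array with a cumulant beamformer attains this limit, and no other array manifold or estimator improves on it. The result also gives the exact value of strict non-circularity in this regime. Our analysis is asymptotic and assumes uniformly placed sources of equal power. The constants at the critical exponents $\gamma\in\mathcal K$, which determine the precise heights of the plateaus, remain open.

## Appendix A: Proof of Theorem 1

**1) The beam pattern.** Let $\omega(\mu)=M^{-1}\sum_me^{\mathrm j\ell_m^{\mathsf T}\mu}$. Its mean $\omega_0$ over the choice of the array is a product of normalized Dirichlet kernels. Hoeffding's inequality for sampling without replacement [21] and a net of polynomial size show that w.h.p. $\sup|\omega-\omega_0|=O(\sqrt{h/M})$. We fix such an array.

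We have $\int|\omega_0|^2=L^{-R}$, and $|\omega_0|\le4\pi/h$ outside the ball of radius $\delta/4$ around $0$. Therefore, $|\omega|=O(1/h)$ outside this ball, and

$$\int|\omega|^2=\frac1M,\qquad d\int|\omega|^{2k}=O\big(dL^{-R}+d(h/M)^k\big). \tag{8}$$

The last quantity is polynomially small because $\gamma<\beta$ and $\gamma<k$. Moreover, the grid point $\mu$ nearest to $\mu_i$ is within $\delta/h^2$ of it and satisfies $|\omega(\mu_i-\mu)|\ge1-R/h$.

**2) The exact cumulants.** A common scale factor does not affect the algorithm, so we multiply the beam outputs by $(2\rho)^{1/2}/M$. Given $\theta$, they are i.i.d. copies of

$$z(\mu)=\sqrt\rho\sum_i\Omega_i\xi_i+w',\qquad w'\sim\mathcal N\big(0,\sigma^2I/(d+\sigma^2)\big),$$

where $\Omega_i$ is the real $2\times2$ matrix of $e^{\mathrm j\varphi_i}\omega(\mu_i-\mu)$. Let $\kappa(\mu)$ be the $k$-th cumulant tensor of $z(\mu)$. Its mean $\kappa_0$ over $\theta$ does not depend on $\mu$. Source $i$ contributes to $\kappa(\mu)$ a tensor of norm $a_0|\omega(\mu_i-\mu)|^k$, where $a_0=\rho^{k/2}\|K_k\|$.

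W.h.p., the following statements hold simultaneously for all $\mu\in\mathcal G$.

(i) The difference $\kappa(\mu)-\kappa_0$ equals the contribution of the sources within $\delta/4$ of $\mu$, up to $o(a_0)$.

(ii) The covariance matrix of $z(\mu)$ is $I+o(1)$.

For (i), divide the contributions of the other sources by $a_0$. They are independent and $O(h^{-2})$, and their total variance is polynomially small by (8). By Bernstein's inequality, their sum deviates from its mean by more than $h^{-1/2}$ with probability $e^{-\Omega(h^{3/2})}$. The mean of the omitted nearby contributions has norm at most $d/G=o(1)$. For (ii), the covariance matrix has mean $I$ by (8), and its random part is a sum of independent positive semidefinite terms of size $O(\rho)$. Bernstein's inequality applies again. A union bound over $\mathcal G$ completes both claims.

We fix such a $\theta$. By (ii), $\rho\sum_i|\omega(\mu_i-\mu)|^2\le1+o(1)$. Hence, each cumulant of $z(\mu)$ of fixed order $l\ge3$ is $O(\rho^{l/2-1})$. All fixed moments of $z(\mu)$ therefore converge to those of $\mathcal N(0,I)$, uniformly in $\mu$. By (2), $\mathbb P(\|z(\mu)\|>h)=e^{-\Omega(h^2)}$.

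**3) The sampling error.** We claim that for each fixed $u>0$, uniformly in $\mu\in\mathcal G$,

$$\mathbb P\big(\|\hat\kappa(\mu)-\kappa(\mu)\|>ua_0\big)\le(d/G)^{(1+\varepsilon)u^2-o(1)}. \tag{9}$$

The tensor $\hat\kappa$ is a fixed polynomial in the sample moments of order at most $k$. We may truncate the samples at norm $h$, which changes probabilities and moments by $e^{-\Omega(h^2)}$. Bernstein's inequality then shows that the sample moments are within $h/\sqrt N$ of the exact ones, except with probability $e^{-\Omega(h^2)}$. Since $N\asymp h/a_0^2$, linearizing the polynomial incurs an error $O(h^2/N)=o(a_0)$.

At $\mathcal N(0,I)$, the influence function of the $k$-th cumulant is the Hermite tensor $H_k(z)$, defined by $e^{t^{\mathsf T}z-t^{\mathsf T}t/2}=\sum_lH_l(z)[t]/l!$. It satisfies $\mathbb E\langle K,H_k\rangle^2=k!$ for every symmetric tensor $K$ of unit norm. By the convergence of the moments, the inner product of $K$ with the linear term is thus an average of $N$ i.i.d. centered variables of variance $k!+o(1)$ and size $O(h^k)$. As $h^ka_0\to0$, Bernstein's inequality bounds the probability that it exceeds $ua_0$ by

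$$\exp\Big(-(1-o(1))\frac{Nu^2a_0^2}{2\,k!}\Big)=(d/G)^{(1+\varepsilon)u^2-o(1)}.$$

An arbitrarily fine finite net of unit tensors gives (9).

**4) The selection step.** Choose $u<u'<1$ with $(1+\varepsilon)u^2>1$. W.h.p., no source is within $\delta/4$ of $0$, and then $\hat\kappa(0)=\kappa_0+o(a_0)$ by (i) and (9). Call a grid point *high* if $T(\mu)>u'a_0$. Call a source *isolated* if no other source is within $2\delta$ of it. The expected number of non-isolated sources is $O(d^2/G)=o(d)$.

By (i), (9), and Markov's inequality, two statements hold w.h.p. First, all but $o(d)$ sources are isolated and have a high nearest grid point. Second, only $o(d)$ high grid points are farther than $\delta/4$ from all sources, because

$$Gh^{2R}(d/G)^{(1+\varepsilon)u^2-o(1)}=o(d).$$

Run Step 3 of Table I until no high point remains. The selected points are more than $\delta/2$ apart, so at most one lies within $\delta/4$ of any given source. Hence, at most $d+o(d)$ points are selected. Every high point is within $\delta/2$ of a selected point, so all but $o(d)$ sources are isolated and located. Each selected point locates at most one isolated source. Keeping only the first $d$ points therefore loses $o(d)$ further sources. ∎

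## Appendix B: Auxiliary Results

Let $g$ be the standard Gaussian density on $\mathbb R^{2M}$, and let $t=t_{\rm R}+\mathrm jt_{\rm I}\sim\mathcal{CN}(0,I_{2M})$. For a function of $t$, the symbol $\|\cdot\|_r$ denotes its $L^r$ norm under this law. For a function of $y$, it denotes the norm in $L^r(g)$. We use the following known results.

**Segal–Bargmann transform [22].** The map $f\mapsto\int f(y)\,e^{t^{\mathsf T}y-t^{\mathsf T}t/2}g(y)\,dy$ is unitary from $L^2(g)$ onto the entire functions with finite $\|\cdot\|_2$. It maps polynomials onto polynomials of the same degree, and $\|K[t]/l!\|_2^2=\|K\|^2/l!$ for symmetric tensors of order $l$. For a density $p$ with Laplace transform $\hat p(t)=\int e^{t^{\mathsf T}y}p(y)\,dy$, Plancherel's theorem gives the related identity

$$1+\chi^2\big(p\,\|\,\mathcal N(0,\Sigma)\big)=\frac{\det\Sigma}{\pi^{2M}}\int_{\mathbb C^{2M}}|\hat p(t)|^2e^{-2t_{\rm R}^{\mathsf T}\Sigma t_{\rm R}}\,dt. \tag{10}$$

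**Hypercontractivity [23].** A polynomial $Q$ of degree at most $n$ in Gaussian variables satisfies $\|Q\|_r\le(r-1)^{n/2}\|Q\|_2$ for $r\ge2$.

**Brascamp–Lieb inequality [19].** Let $U_i^{\mathsf T}U_i=I$ and $\sum_i\alpha_iU_iU_i^{\mathsf T}\preceq I$ with $\alpha_i>0$. For a centered isotropic Gaussian vector $Y$ and functions $f_i\ge0$,

$$\mathbb E\prod_if_i(U_i^{\mathsf T}Y)^{\alpha_i}\le\prod_i\big(\mathbb Ef_i(U_i^{\mathsf T}Y)\big)^{\alpha_i}.$$

The case with "$\preceq$" follows from the usual case with equality by adding factors $f_i\equiv1$.

**Matrix Bernstein inequality [24].** Let $X_i$ be independent positive semidefinite $n\times n$ matrices with $X_i\preceq cI$ and $\sum_i\mathbb EX_i\preceq I$. For $0<x\le1$,

$$\mathbb P\Big(\big\|\textstyle\sum_i(X_i-\mathbb EX_i)\big\|_{\rm op}>x\Big)\le2ne^{-x^2/(4c)}.$$

Let $\bar\Sigma=\mathbb E[\Sigma_\theta\,|\,\mathcal F]$. Each of $\Sigma_\theta$, $\Sigma_\mu$, and $\bar\Sigma$ has mean $I$ and equals $V$ plus a sum of i.i.d. positive semidefinite matrices of norm at most $2\bar c$. Hence, the event $\mathcal E_0$ that all three are within $1/h$ of $I$ in operator norm holds w.h.p.

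For the model (5), write $z_i=B_i^{\mathsf T}t=u_i+\mathrm jv_i\in\mathbb C^2$. Then

$$|\hat p_\theta(t)|^2=e^{t_{\rm R}^{\mathsf T}Vt_{\rm R}-t_{\rm I}^{\mathsf T}Vt_{\rm I}}\prod_i|\psi(z_i)|^2. \tag{11}$$

Changing $\varphi_i$ rotates $z_i$. For $z=u+\mathrm jv$ and a uniformly random rotation $\mathsf O$ of $\mathbb R^2$, we therefore define

$$\Phi_\alpha(z)=\mathbb E\Big[|\psi(\mathsf Oz)|^2e^{-\alpha(\mathsf Ou)^{\mathsf T}C(\mathsf Ou)}\Big].$$

The next lemma shows that the random phases remove the periodicity of discrete constellations.

**Lemma 2.** *There is a constant $c_0\in(0,1/8]$ such that*

$$\Phi_2(z)\le\Phi_{5/4}(z)\le\exp\big(-c_0\min\{\|z\|^2,1\}\big).$$

*Moreover, $\log\Phi_2(z)=-\|z\|^2+H(z)+O(\|z\|^6)$ near $0$. Here, $H$ is a homogeneous quartic in $(u,v)$ whose mean under $\mathcal{CN}(0,I_2)$ is $\|C-I\|^2/2$.*

*Proof:* Since $K_3=0$, near $0$ we have

$$\log|\psi(z)|^2=u^{\mathsf T}Cu-v^{\mathsf T}Cv+\tfrac1{12}\operatorname{Re}K_4[z]+\tfrac1{60}\operatorname{Re}K_5[z]+O(\|z\|^6).$$

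The matrix $E=\mathsf O^{\mathsf T}(C-I)\mathsf O$ is traceless and has mean zero, and odd terms vanish on averaging over $\mathsf O$. This gives the expansion of $\log\Phi_2$ with

$$H(z)=\mathbb E\big[\tfrac12(z^{\mathsf H}Ez)^2+\tfrac1{12}\operatorname{Re}K_4[\mathsf Oz]\big].$$

Under $\mathcal{CN}(0,I_2)$, the first term has mean $\|E\|^2/2$ and the second has mean zero.

Similarly, $\log\Phi_{5/4}(z)=-\|u\|^2/4-\|v\|^2+O(\|z\|^4)$, which proves the bound on a small ball $\|z\|\le r$. It remains to bound $\Phi_{5/4}$ away from one outside this ball.

By (2), $\Phi_{5/4}(z)\le\mathbb E\exp(-(\mathsf Ou)^{\mathsf T}C(\mathsf Ou)/4)$. This is bounded away from one for $\|u\|\ge r'$, for any fixed $r'>0$. If instead $\|u\|<r'\le r/2$, then $\|v\|\ge r/2$. Since $|\psi(u+\mathrm jv)-\psi(\mathrm jv)|\le\mathbb E|e^{u^{\mathsf T}\xi}-1|$, we get

$$\Phi_{5/4}(z)\le\mathbb E|\psi(\mathrm j\mathsf Ov)|^2+O(r')=\mathbb E\,J_0\big(\|v\|\,\|\xi-\xi'\|\big)+O(r'),$$

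where $\xi'$ is an independent copy of $\xi$ and $J_0$ is the Bessel function. The last expectation is bounded away from one uniformly for $\|v\|\ge r/2$, because $\xi$ is not constant. A sufficiently small $r'$ completes the proof. ∎

## Appendix C: Proof of Theorem 2 for $\gamma<2$

Here, $k=2$. We first bound the non-Gaussianity of a snapshot.

**Lemma 3.** *Fix $\mu_1,\dots,\mu_d$ with $I/2\preceq\Sigma_\mu\preceq2I$. Averaged over the phases,*

$$\mathbb E_\varphi\,D\big(p_\theta\,\|\,\mathcal N(0,\Sigma_\theta)\big)=O\Big(\sum_ic_i^3\Big).$$

*Proof:* The matrix $\Sigma_\mu^{-1/2}$ represents a complex-linear map that does not depend on the phases. Multiplying $y$ by it preserves the divergence and the form of (5), and at most doubles each $c_i$. We may thus assume that $\Sigma_\mu=I$, $V\succeq\tau I$, and $0<c_i\le2\bar c$. Let $\chi^2=\chi^2(p_\theta\|\mathcal N(0,\Sigma_\theta))$. From $D\le\log(1+\chi^2)$ and Jensen's inequality,

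$$\mathbb E_\varphi D\le\mathbb E_\varphi\log\det\Sigma_\theta+\log\mathbb E_\varphi\frac{1+\chi^2}{\det\Sigma_\theta}. \tag{12}$$

We show that the leading terms on the right cancel.

The matrix $\Sigma_\theta-I$ is the sum of the independent, centered, traceless matrices $B_i(C-I)B_i^{\mathsf T}$. We apply $\log(1+x)\le x-x^2/2+x^3/3$ to its eigenvalues. The cubic term has mean $\frac13\sum_ic_i^3\operatorname{tr}(C-I)^3=0$. Hence,

$$\mathbb E_\varphi\log\det\Sigma_\theta\le-\tfrac12\|C-I\|^2\sum_ic_i^2. \tag{13}$$

By (10) and (11), the integrand for $(1+\chi^2)/\det\Sigma_\theta$ factorizes over the phases. Using $t^{\mathsf H}Vt=\|t\|^2-\sum_i\|z_i\|^2$, we obtain

$$\mathbb E_\varphi\frac{1+\chi^2}{\det\Sigma_\theta}=\mathbb E_t\prod_i\Phi_2(z_i)e^{\|z_i\|^2}.$$

Since $\Phi_2$ is rotation invariant, the right-hand side may be evaluated at $\varphi_i=0$. Let $U_i=B_i/\sqrt{c_i}$ and $\alpha_i=c_i/(1-\tau)$. Then $\sum_i\alpha_iU_iU_i^{\mathsf T}=(I-V)/(1-\tau)\preceq I$. The Brascamp–Lieb inequality, applied to $(t_{\rm R},t_{\rm I})$, bounds the expectation by $\prod_i\Xi(c_i)^{\alpha_i}$, where

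$$\Xi(c)=\pi^{-2}\int_{\mathbb C^2}\Phi_2(\sqrt c\,z)^{(1-\tau)/c}\,e^{-\tau\|z\|^2}\,dz.$$

Fix a small $r>0$. By Lemma 2, the region $c\|z\|^2>r^2$ contributes at most $\tau^{-2}e^{-c_0r^2/(2c)}$. This is $O(c^2)$, since $c$ is polynomially small and $1/\tau\le M^{O(1)}$.

On the remaining region, the integrand is $e^{-\|z\|^2}e^{X}$ with

$$X=(1-\tau)cH(z)+O(c^2\|z\|^6).$$

Here, $|X|=O(c\|z\|^4)$, so $|X|\le\|z\|^2/2$ if $r$ is small enough. The inequality $e^X\le1+X+X^2e^{|X|}$ then gives

$$\Xi(c)\le1+\tfrac12(1-\tau)c\,\|C-I\|^2+O(c^2).$$

The second term in (12) is therefore at most $\frac12\|C-I\|^2\sum_ic_i^2+O(\sum_ic_i^3)$. Adding (13) proves the lemma. ∎

Now let $\mathcal W$ be a single point, $\mathcal E=\mathcal E_0$, and $q=\mathcal N(0,\bar\Sigma)$. The logarithm of a ratio of centered Gaussian densities is a quadratic form plus a constant, so

$$D(p_\theta\|q)=D\big(p_\theta\|\mathcal N(0,\Sigma_\theta)\big)+D\big(\mathcal N(0,\Sigma_\theta)\|q\big).$$

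By Lemma 3, the first term contributes $O(d\bar c^3)=o(d\rho^2)$ to (6). On $\mathcal E_0$, the second term is at most $(\frac14+o(1))\|\Sigma_\theta-\bar\Sigma\|^2$. Given $\mathcal F$, the matrix $\Sigma_\theta-\bar\Sigma$ is a centered sum of independent terms over the hidden sources. Therefore,

$$\mathbb E\|\Sigma_\theta-\bar\Sigma\|^2\le|S'|d\,(\lambda\rho)^2\|C\|^2=2\Lambda_2(\lambda\rho)^2|S'|d,$$

which proves (6). ∎

## Appendix D: Proof of Theorem 2 for $\gamma>2$

Let $F(t)=\hat p_\theta(t)e^{-t^{\mathsf T}t/2}$ be the Segal–Bargmann transform of $f=p_\theta/g$. Near $0$, we have $\log F=\sum_{l\ge2}Q_l$ with

$$Q_2=\tfrac12t^{\mathsf T}(\Sigma_\theta-I)t,\qquad Q_l=\frac1{l!}\sum_iK_l[z_i]\quad(l\ge3).$$

Let $\eta=(d\bar c^2)^{1/4}$, which is polynomially small because $\gamma>2$. By independence, $\mathbb E\|Q_2\|_2^2\le\Lambda_2d\bar c^2$, so $\|Q_2\|_2\le\eta$ w.h.p. We also have $Q_3=0$. For each fixed $l\ge4$, the triangle inequality gives $\|Q_l\|_2\le\Lambda_l^{1/2}d\bar c^{\,l/2}=O(\eta^4)$. We write $Q_{\le J}=\sum_{l=2}^JQ_l$ and $e_J(x)=\sum_{n=0}^Jx^n/n!$.

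**Lemma 4.** *For every $A>0$ and every sufficiently large fixed $J$, w.h.p. $\|F-e_J(Q_{\le J})\|_2\le M^{-A}$.*

*Proof:* We work on $\mathcal E_0\cap\{\|Q_2\|_2\le\eta\}$. Let $T_0=M^{\gamma/2}$. Both $M/T_0$ and $\bar cT_0$ are polynomially small.

*The region $\|t\|^2>T_0$.* On $\mathcal E_0$, we have $2I\succeq\frac54\Sigma_\theta$. By (11),

$$|F(t)|^2e^{-\|t\|^2}=|\hat p_\theta(t)|^2e^{-2\|t_{\rm R}\|^2}\le e^{-t^{\mathsf H}Vt/4}\prod_i|\psi(z_i)|^2e^{-\frac54u_i^{\mathsf T}Cu_i}.$$

By Lemma 2, the average of the right-hand side over the phases is at most $\exp(-t^{\mathsf H}Vt/8-Y(t))$, where

$$Y(t)=t^{\mathsf H}Vt/8+c_0\sum_i\min\{\|z_i\|^2,1\}.$$

The function $Y$ is non-decreasing along rays. For $\|t\|^2=T_0$, we have $\|z_i\|^2\le\bar cT_0\le1$ for all $i$. Thus, $Y(t)\ge c_0t^{\mathsf H}\Sigma_\mu t\ge c_0T_0/2$ whenever $\Sigma_\mu\succeq I/2$.

On $\mathcal E_0$, the contribution of this region to $\|F\|_2^2$ therefore has expectation at most $e^{-c_0T_0/2}(8/\tau)^{2M}=e^{-\Omega(T_0)}$. By Markov's inequality, it is $e^{-\Omega(T_0)}$ w.h.p. The same bound holds for $e_J(Q_{\le J})$, since its $L^4$ norm is bounded by hypercontractivity and $\mathbb P(\|t\|^2>T_0)=e^{-\Omega(T_0)}$.

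*The region $\|t\|^2\le T_0$.* Here, $\max_i\|z_i\|=o(1)$. Hence, the series $Q=\sum_lQ_l$ converges and $F=e^Q$. With $U=(\sum_i\|z_i\|^4)^{1/4}$,

$$|Q|+|Q_{\le J}|\le2|Q_2|+O(U^4),\qquad |Q-Q_{\le J}|=O\Big(\sum_i\|z_i\|^{J+1}\Big).$$

We claim that $\exp(|Q|+|Q_{\le J}|)$ has a bounded $L^4$ norm on this region. Hypercontractivity and $\|Q_2\|_2=o(1)$ give $\mathbb E\,e^{b|Q_2|}=O(1)$ for every fixed $b$. It thus suffices to prove the same for $U^4$ on this region.

The seminorm $U$ satisfies $U^4\le\bar c\|t\|^2\,t^{\mathsf H}\Sigma_\mu t\le2\bar c\|t\|^4$, so its Lipschitz constant is at most $r=(2\bar c)^{1/4}$. Also, $\mathbb EU^4\le6d\bar c^2\le1$. Gaussian concentration gives $\mathbb P(U>1+x)\le e^{-x^2/r^2}$. If $U>2$ and $\|t\|^2\le T_0$, then

$$U^4\le r^2T_0U^2\le8\bar cT_0\,(U-1)^2/r^2.$$

Since $\bar cT_0=o(1)$, it follows that $bU^4\le16b+(U-1)_+^2/(2r^2)$ on this region for large $M$. The exponential of the right-hand side has a bounded mean, which proves the claim.

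Finally,

$$|e^Q-e_J(Q_{\le J})|\le\big(|Q-Q_{\le J}|+|Q_{\le J}|^{J+1}\big)e^{|Q|+|Q_{\le J}|}.$$

The first factor has $L^4$ norm $O(d\bar c^{(J+1)/2}+\eta^{J+1})$ on this region, which is $o(M^{-A})$ for large $J$. Hölder's inequality completes the proof. ∎

**The reference density.** Let $\epsilon_k=(d\rho^k)^{1/2}$, and note that $h\epsilon_k\le\eta^2$. Choose $A$ with $M^{-A}=o(\epsilon_k)$, and then $J\ge k$ as in Lemma 4. We define approximations $\bar Q_l$ and set $\Delta_l=Q_l-\bar Q_l$.

For $l<k$ with $l\notin\mathcal K$, we have $Q_l=0$ and take $\bar Q_l=0$.

For $l<k$ with $l\in\mathcal K$, we round the coefficients of $Q_l$ to multiples of a fixed negative power of $M$, so that $\|\Delta_l\|_2\le M^{-A}$. The rounded coefficients form $W$. Each such $l$ is smaller than $\gamma$, and $Q_l$ has $O(M^l)$ coefficients of polynomially bounded size. Hence, $\log\#\mathcal W=o(d)$.

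For $k\le l\le J$, we take $\bar Q_l=\mathbb E[Q_l\,|\,\mathcal F]$. By the conditional independence of the hidden sources,

$$\mathbb E\|\Delta_l\|_2^2\le\Lambda_l(\lambda\rho)^l\,|S'|\,d. \tag{14}$$

Let $\bar Q=\sum_{l=2}^J\bar Q_l$, and let $\bar f$ be the real polynomial whose transform is $e_J(\bar Q)$. We define

$$\tilde f=\max\{\bar f,\,1-1/h\},\qquad q_{\mathcal F,W}=\tilde fg\Big/\!\int\tilde fg.$$

This density depends only on $\mathcal F$ and $W$.

**The divergence.** Let $\mathcal E$ be the event on which Lemma 4 holds, $\|Q_2\|_2\le\eta$, $\|\Delta_k\|_2\le h\epsilon_k$, and $\|\Delta_l\|_2\le h\sqrt\rho\,\epsilon_k$ for $k<l\le J$. It holds w.h.p. by (14) and Markov's inequality. From now on, we work on $\mathcal E$.

Both $Q_{\le J}$ and $\bar Q$ have bounded degree and norm $O(\eta)$. Therefore,

$$e_J(Q_{\le J})-e_J(\bar Q)=(1+P)\sum_{l=2}^J\Delta_l$$

for a polynomial $P$ with $\|P\|_4=O(\eta)$. Hölder's inequality, hypercontractivity, and Lemma 4 give

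$$\|F-e_J(\bar Q)-\Delta_k\|_2=o(\epsilon_k).$$

In particular, $F$ has a finite norm, so $f\in L^2(g)$ by the uniqueness of Fourier transforms. Since $\|\bar f-1\|_2=O(\eta)$, hypercontractivity also gives

$$\|\tilde f-\bar f\|_2\le h^{n-1}\|\bar f-1\|_{2n}^n=o(\epsilon_k)$$

for a sufficiently large fixed $n$. Thus, $f-\tilde f=f_k+f_{\rm r}$, where $f_k$ is the polynomial of degree at most $k$ with transform $\Delta_k$, and $\|f_{\rm r}\|_2=o(\epsilon_k)$.

Applying $\log x\le x-1$ to the normalizing constant of $q_{\mathcal F,W}$, we get

$$D(p_\theta\|q_{\mathcal F,W})\le\int\big(f\log(f/\tilde f)-f+\tilde f\big)\,g.$$

The expression in parentheses is at most $(f-\tilde f)^2/\tilde f$, and also at most $(f-\tilde f)^2/(2\min\{f,\tilde f\})$.

Where $|f-\tilde f|\le1/h$, the second bound is at most $(\frac12+o(1))(f-\tilde f)^2$. The complementary set has Gaussian measure $O(h^4\epsilon_k^2)$. By the first bound and the Cauchy–Schwarz inequality, it contributes

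$$O\big(\|f_{\rm r}\|_2^2+\|f_k\|_4^2\,h^2\epsilon_k\big)=O\big(\|f_{\rm r}\|_2^2+h^4\epsilon_k^3\big)=o(\epsilon_k^2).$$

Altogether, on $\mathcal E$,

$$D(p_\theta\|q_{\mathcal F,W})\le\big(\tfrac12+o(1)\big)\big(\|\Delta_k\|_2+o(\epsilon_k)\big)^2+o(\epsilon_k^2).$$

Taking the expectation and using (14) with $l=k$ proves (6). ∎
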